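\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cases}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\title{A Short Proof of the Congestion Limit\\ for Compressible Brinkman Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{center}{\bf Abstract}\end{center}
We give a short proof of the results of Bresch, Ne\v casov\'a and Perrin on the Brinkman equations with singular pressure and singular bulk viscosity. Global weak solutions exist, and they converge to a hard congestion system in which pressure, memory, or both survive. Along trajectories, a suitable function of the density solves a monotone differential equation forced by the effective flux. The density therefore stays away from its maximal value, and the singular laws need no truncation. The limit pressure turns out to be square integrable. The exclusion constraint requires strong convergence of the initial data, which the original statement leaves unspecified; two examples show that this condition cannot be dropped.

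\bigskip
\noindent{\bf Keywords:} Brinkman Equations; Congestion; Effective Flux; Lagrangian Flow; Memory Effect.

\medskip
\noindent{\bf MSC:} 35Q35, 35B25, 76T20.
\end{small}

\section*{Introduction}

A suspension or a crowd cannot be compressed beyond a maximal packing. \emph{Soft} models express this through forces that blow up at the maximal density, while \emph{hard} models switch to incompressible dynamics where that density is reached. {\sc Bresch}, {\sc Ne\v casov\'a} and {\sc Perrin}~\cite{BNP} determined which hard model arises when a singular pressure competes with a singular bulk viscosity. Their soft model, set in $Q=(0,T)\times\TT$, is
\begin{subnumcases}{\label{soft}}
\partial_t\rho_\ep+\Div(\rho_\ep u_\ep)=0, \label{mass}\\
\nabla p_\ep(\rho_\ep)-\nabla\big(\lambda_\ep(\rho_\ep)\Div u_\ep\big)-2\Div(\mu\D(u_\ep))+ru_\ep=f. \label{mom}
\end{subnumcases}
Here $0\le\rho_\ep<1$, the constants $\mu$ and $r$ are positive, $\D(u)$ is the symmetric gradient, and
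\[
p_\ep(\rho)=\ep w^\gamma,\qquad \lambda_\ep(\rho)=\ep w^\beta,\qquad w=\frac{\rho}{1-\rho},\qquad \gamma,\beta>1 .
\]
The internal energy and the memory potential are
\[
H_\ep(\rho)=\frac{\ep\rho\, w^{\gamma-1}}{\gamma-1},\qquad
\Lambda_\ep(\rho)=\frac{\ep\rho\, w^{\beta-1}}{\beta-1}.
\]
They satisfy $\rho H_\ep'-H_\ep=p_\ep$ and $\rho\Lambda_\ep'-\Lambda_\ep=\lambda_\ep$. The hard system expected as $\ep\to0$ is
\begin{subnumcases}{\label{hard}}
\partial_t\rho+\Div(\rho u)=0,\\
\nabla p-\nabla\Pi-2\Div(\mu\D(u))+ru=f,\\
\partial_t\Lambda+\Div(\Lambda u)=-\Pi,\\
0\le\rho\le1,\quad p\ge0,\quad\Lambda\ge0,
\end{subnumcases}
together with the exclusion constraint
\begin{equation}\label{excl}
(1-\rho)\,p=(1-\rho)\,\Lambda=0 .
\end{equation}
One more relation comes from comparing $p_\ep$ with $\Lambda_\ep$:
\begin{itemize}
\item if $\gamma<\beta-1$, only memory survives and $p=0$;
\item if $\gamma=\beta-1$, both effects survive and $p=(\beta-1)\Lambda$;
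\item if $\gamma>\beta-1$, only pressure survives and $\Lambda=0$.
\end{itemize}

The proof in~\cite{BNP}, the only one known to us, truncates the singular laws and starts from an existence theorem for the truncated system, whose proof is outlined there. The truncation is then removed by means of equi-integrability estimates, weak continuity of the effective flux and a defect measure. The estimates depend on the range of the exponents.

Our proof avoids these steps. Take $2\mu=1$ and let $F=(1+\lambda_\ep(\rho))\Div u-p_\ep(\rho)$ be the effective flux. The quantity $z=\rho\exp\int_0^\rho\lambda_\ep(s)\di s/s$ satisfies
\[
\partial_tz+u\cdot\nabla z=-z\,\big(F+p_\ep(\rho)\big).
\]
Since $F$ is bounded in space, $z$ stays finite, so $\rho$ stays away from $1$. Since $F$ is H\"older continuous and $p_\ep$ is increasing, the equation propagates compactness, however stiff the laws are. One compactness lemma thus gives both existence, for all exponents at once, and the exclusion constraint when memory is present. Apart from elliptic regularity, we use only linear transport theory.

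Section~\ref{sec:main} states the results, and Section~\ref{sec:hist} credits the ideas we borrow. Section~\ref{sec:struct} studies the flux and the equation for $z$. Existence is proved in Section~\ref{sec:exist} and convergence in Section~\ref{sec:limit}. Section~\ref{sec:osc}, which the proofs do not use, contains the two examples.

\section{Main results}\label{sec:main}

We assume throughout that
\begin{equation}\label{H0}
f\in L^2\big(0,T;L^q(\TT)\big)\ \text{ for some } q>3,\qquad 0\le\rho^0_\ep\le R_\ep<1 .
\end{equation}
A \emph{weak solution} is a pair $\rho_\ep\in C([0,T];L^1)$, $u_\ep\in L^2(0,T;H^1)$ such that $0\le\rho_\ep<1$ a.e., $\rho_\ep(0)=\rho^0_\ep$, the functions $p_\ep(\rho_\ep)$ and $\lambda_\ep(\rho_\ep)\Div u_\ep$ belong to $L^1(Q)$, and \eqref{soft} holds in $\mathcal D'(Q)$.

\begin{thm}\label{thm:exist}
Assume \eqref{H0}. For all $\ep,T>0$, System \eqref{soft} has a weak solution. Every weak solution satisfies $\sup_Q\rho_\ep<1$ and, for $0\le t\le T$,
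\begin{equation}\label{energy}
\int_{\TT}H_\ep(\rho_\ep(t))+\int_0^t\!\!\int_{\TT}\Big(2\mu|\D(u_\ep)|^2+\lambda_\ep(\rho_\ep)|\Div u_\ep|^2+r|u_\ep|^2\Big)
=\int_{\TT}H_\ep(\rho^0_\ep)+\int_0^t\!\!\int_{\TT}f\cdot u_\ep .
\end{equation}
\end{thm}

For the limit we impose the uniform bounds of~\cite{BNP}:
\begin{equation}\label{H1}
\frac1{|\TT|}\int_{\TT}\rho^0_\ep\le M^0<1,\qquad
\begin{cases}
\displaystyle\int_{\TT}\ep\,(1-\rho^0_\ep)^{1-\gamma}\le E^0&\text{if }\gamma>\beta,\\[3mm]
\displaystyle\int_{\TT}\Lambda_\ep(\rho^0_\ep)^2\le E^0&\text{if }\gamma\le\beta .
\end{cases}
\end{equation}

\begin{thm}\label{thm:limit}
Assume \eqref{H0} and \eqref{H1}, and let $(\rho_\ep,u_\ep)$ be weak solutions of \eqref{soft}. Along a subsequence $\ep\to0$, we have $\rho^0_\ep\wto\rho^0$ and $\rho_\ep\wto\rho$ weakly-$*$ in $L^\infty$, $u_\ep\wto u$ in $L^2(0,T;H^1)$, $\Lambda_\ep(\rho_\ep)\wto\Lambda$ in $L^1(Q)$, and $p_\ep(\rho_\ep)\wto p$ as Radon measures on $Q$. The limit solves \eqref{hard} with $p,\Lambda,\Pi\in L^2(Q)$ and $\rho(0)=\rho^0$, and
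\begin{equation}\label{weakexcl}
(1-\rho_\ep)\big(p_\ep(\rho_\ep)+\Lambda_\ep(\rho_\ep)\big)\to0\quad\text{in }L^1(Q).
\end{equation}

\noindent{\rm I)} Memory regime $(\gamma\le\beta-1)$. We have $\Lambda_\ep(\rho^0_\ep)\wto\Lambda^0$ in $L^2$, $\Lambda(0)=\Lambda^0$, and
\[
p=0\quad\text{if }\gamma<\beta-1,\qquad p=(\beta-1)\Lambda\quad\text{if }\gamma=\beta-1 .
\]
If $\rho^0_\ep\to\rho^0$ and $\Lambda_\ep(\rho^0_\ep)\to\Lambda^0$ in $L^1$, then $(1-\rho)\Lambda=0$ a.e.

\medskip
\noindent{\rm II)} Pressure regime $(\gamma>\beta-1)$. We have $\Lambda=\Pi=0$. If $\rho^0_\ep\to\rho^0$ in $L^1$, then $(1-\rho)p=0$ a.e.
\end{thm}

These are Theorems 1.1 and 1.2 of~\cite{BNP}; we refer to the arXiv version throughout. Our statement differs on one point. The original does not say in which sense the initial data converge, and \eqref{excl} is inferred there from the smallness of $p_\ep$ and $\Lambda_\ep$ away from $\rho_\ep=1$. That smallness gives \eqref{weakexcl}, for which we assume nothing more. To pass from \eqref{weakexcl} to \eqref{excl} we use strong convergence of the data, and without it the conclusion is false.

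\begin{prop}\label{prop:osc}
There are data satisfying \eqref{H0} and \eqref{H1} for which every limit in Theorem~\ref{thm:limit} violates \eqref{excl}. They can be chosen
\begin{itemize}
\item[(a)] for any $\gamma,\beta>1$, with $\Lambda_\ep(\rho^0_\ep)\to0$ uniformly;
\item[(b)] for any $1<\gamma\le\beta-1$, with $\rho^0_\ep$ converging in $L^1$.
\end{itemize}
\end{prop}

\begin{remark}
In case II, \cite{BNP} obtains $p$ as a measure, writes the constraint as $\operatorname{spt}p\subset\{\rho=1\}$, and raises the question of the integrability of $p$. Here $p\in L^2(Q)$, and the constraint means that $p$ vanishes a.e.\ outside $\{\rho=1\}$.
\end{remark}

\begin{remark}
We assume nothing on the limit of $R_\ep$. The condition $R_\ep\to0$ printed in~\cite{BNP} is presumably a misprint for $R_\ep\to1$. Taken literally, it forces the data to converge strongly, so that reading is covered too.
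\end{remark}

\section{Historical remarks}\label{sec:hist}

\noindent I -- {\it From soft to hard congestion.}
For the Navier--Stokes equations with constant viscosities, the limit was studied by {\sc Lions} and {\sc Masmoudi}~\cite{LM} for stiff power laws, and by {\sc Perrin} and {\sc Zatorska}~\cite{PZ} for singular pressures. Our use of $\rho\log\rho$ in case II follows~\cite{Lions,LM}. Memory effects go back to {\sc Lefebvre-Lepot} and {\sc Maury}~\cite{LLM}; see also~\cite{Perrin}, and~\cite{PW} for a Lagrangian treatment in one dimension. From~\cite{BNP} we keep the lower bound on the measure of the dilute region, the use of the equation for $\Lambda_\ep$ to bound the pressure, and the comparison of powers that separates the regimes. All three are proved again below.

\medskip
\noindent II -- {\it The density along trajectories.}
The function $\log z$ is the one used by {\sc Vaigant} and {\sc Kazhikhov}~\cite{VK} for density dependent bulk viscosities. For the compressible Stokes system with constant viscosities and a non-singular pressure, treated in~\cite[Chapter 8]{Lions}, {\sc Szlenk}~\cite{Szlenk} bounds and constructs the density through a differential equation along the flow. This is the closest precedent for our method. Brinkman models of tumor growth share the maximum principle for the velocity potential and the log-Lipschitz regularity of the velocity; their stiff limit is studied by {\sc Perthame} and {\sc Vauchelet}~\cite{PV} and by {\sc Kim} and {\sc Turanova}~\cite{KT}. Approximation by a time delay is {\sc Tonelli}'s device for ordinary differential equations. The persistence of density oscillations, which lies behind Proposition~\ref{prop:osc}, was analyzed by {\sc Serre}~\cite{Serre}.

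\section{Structural properties}\label{sec:struct}

Dividing \eqref{mom} by $2\mu$ only rescales $\ep$, $r$ and $f$, so we take $2\mu=1$. The period plays no role, and we take $|\TT|=1$. We may assume $R_\ep>0$ and $3<q\le6$, so that $H^1\subset L^q$ and $W^{1,q}\subset C^{1-3/q}$. The parameter $\ep$ stays in a bounded interval. We write $\|\cdot\|_s$ for the norm of $L^s(\TT)$, and $u\cdot\nabla\theta$ for $\Div(\theta u)-\theta\Div u$.

\subsubsection*{Linear tools}

We use three classical facts. In the first two, $u\in L^2(0,T;H^1)$.

\medskip
\noindent{\bf (T1)} {\it Renormalization}~\cite{DL}. Let $\theta\in L^\infty(Q)$ solve $\partial_t\theta+\Div(\theta u)=h\in L^1(Q)$. Then $\theta\in C([0,T];L^1)$ and, for $b\in C^1$,
\[
\partial_tb(\theta)+\Div(b(\theta)u)+\big(\theta b'(\theta)-b(\theta)\big)\Div u=b'(\theta)h .
\]
By approximation one may take $b(s)=s_+$, and also $b(s)=s\log s$ if $\theta\ge0$ and $h=0$.

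\medskip
\noindent{\bf (T2)} {\it Flows}~\cite[Chapter 3]{BCD}, \cite{DL}. Suppose $\int_0^T(\|\Div u\|_\infty+\|\curl u\|_\infty)\di t\le K$. Then $u$ is log-Lipschitz in space and has a unique flow $X_t$. The maps $X_t$ and $X_t^{-1}$ are H\"older continuous, with exponent and constant depending only on $K$, and they multiply the measure of a set by at most $e^K$. For $\theta^0\in L^\infty$ and $h\in L^1(0,T;L^\infty)$, the unique bounded solution of $\partial_t\theta+u\cdot\nabla\theta=h$, $\theta(0)=\theta^0$, is given by
\[
\theta(t,X_t(y))=\theta^0(y)+\int_0^th(s,X_s(y))\di s .
\]

\noindent{\bf (T3)} {\it Arzel\`a--Ascoli.} If $\theta_n$ is bounded in $L^\infty(0,T;L^2)$ and $\partial_t\theta_n$ in $L^2(0,T;H^{-2})$, then a subsequence converges to some $\theta$ in $C([0,T];H^{-1})$. Hence $\int_Q\theta_nv_n\to\int_Q\theta v$ whenever $v_n\wto v$ in $L^2(0,T;H^1)$.

\subsubsection*{Effective flux}

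The definition of the flux $F$ can be written
\begin{equation}\label{divu}
\Div u=d_\ep(\rho,F):=\frac{F+p_\ep(\rho)}{1+\lambda_\ep(\rho)} .
\end{equation}
Equation \eqref{mom} becomes $-\nabla F+\frac12\curl\curl u+ru=f$, whence
\begin{equation}\label{elliptic}
\Delta F=\Div(ru-f),\qquad \Delta\curl u=2\curl(ru-f).
\end{equation}

\begin{lem}\label{lem:flux}
At a fixed time, let $0\le\rho<1$, $u\in H^1$ and $f\in L^q$ satisfy \eqref{mom}, with $F\in L^1$.
\begin{itemize}
\item[(i)] If $\int_{\TT}\rho\le M<1$, then $\|F\|_{W^{1,q}}+\|\curl u\|_\infty\le C_M\,(1+\|u\|_{H^1}+\|f\|_q)$.
\item[(ii)] If $\rho\le R<1$, then $F\ge-p_\ep(R)-C_0\|f\|_q$.
\end{itemize}
The constants do not depend on $\ep$, and $C_0$ depends only on $q$.
\end{lem}

\begin{proof}
(i) By \eqref{elliptic} and the Calder\'on--Zygmund inequality, $\|\nabla F\|_q+\|\nabla\curl u\|_q\le C(\|u\|_{H^1}+\|f\|_q)$. This bounds $\curl u$, which has zero mean, and the oscillation of $F$. The set $A=\{\rho\le\frac{1+M}2\}$ has measure at least $\frac{1-M}{1+M}$, and $|F|\le C_M(1+|\Div u|)$ on $A$. We conclude with
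\[
\|F\|_\infty\le\operatorname{osc}F+\frac1{|A|}\int_A|F| .
\]

(ii) Let $g=\Delta^{-1}\Div f$, so that $2\|g\|_\infty\le C_0\|f\|_q$ and $\Delta(F+g)=r\Div u$. Put
\[
\varphi=\big(F+g+p_\ep(R)+\|g\|_\infty\big)_-\in H^1,\qquad\text{where } s_-=\max(-s,0).
\]
Where $\varphi>0$ we have $F+p_\ep(\rho)<0$, hence $\Div u<0$ by \eqref{divu}. Testing the equation for $F+g$ with $\varphi$ gives
\[
0\le\int_{\TT}|\nabla\varphi|^2=r\int_{\TT}\varphi\Div u ,
\]
which forces $\varphi=0$.
\end{proof}

\subsubsection*{The density along trajectories}

Call a pair $(u,F)$ \emph{admissible} if
\[
\|u\|_{H^1}+\|\Div u\|_\infty+\|\curl u\|_\infty+\|F\|_{W^{1,q}}\in L^2(0,T).
\]
A family of pairs is \emph{uniformly admissible} if these functions are bounded in $L^2(0,T)$. Given an admissible pair, not necessarily related by \eqref{divu}, consider
\begin{equation}\label{transport}
\partial_t\rho+u\cdot\nabla\rho=-\rho\,d_\ep(\rho,F),\qquad \rho\ge0,\quad\sup_Q\rho<1 .
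\end{equation}
When \eqref{divu} holds, this is the continuity equation. Define
\[
\ell_\ep(\rho)=\int_0^\rho\frac{\lambda_\ep(s)}s\di s,\qquad Z_\ep(\rho)=\rho\,e^{\ell_\ep(\rho)},\qquad\pi_\ep=p_\ep\circ Z_\ep^{-1}.
\]
Since $\beta>1$, $Z_\ep$ maps $[0,1)$ onto $[0,\infty)$. Moreover $Z_\ep'=(1+\lambda_\ep)e^{\ell_\ep}\ge1$. Thus $Z_\ep^{-1}$ is $1$-Lipschitz, and $\pi_\ep$ is $C^1$, nonnegative and increasing.

By (T2), Equation \eqref{transport} says exactly that $z(t,y)=Z_\ep\big(\rho(t,X_t(y))\big)$ solves, for a.e.\ $y$,
\begin{equation}\label{ode}
\dot z=-z\,\big(a(t)+\pi_\ep(z)\big),\qquad a(t)=F(t,X_t(y)).
\end{equation}
If $\|a\|_{L^1(0,T)}\le K$ and $z(0)\ge0$, then \eqref{ode} has a unique global solution, and $0\le z\le e^Kz(0)$. So \eqref{transport} has exactly one solution for each datum $0\le\rho^0\le R<1$.

Let $\tilde z\ge0$ solve \eqref{ode} with another coefficient $\tilde a$, also of norm at most $K$. Since $z\mapsto z\pi_\ep(z)$ is increasing, $\frac{\mathrm d}{\mathrm dt}|z-\tilde z|\le|a|\,|z-\tilde z|+\tilde z\,|a-\tilde a|$. Gronwall's lemma gives an estimate in which $\ep$ does not appear:
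\begin{equation}\label{stab}
|z(t)-\tilde z(t)|\le e^K|z(0)-\tilde z(0)|+e^{2K}\tilde z(0)\,\|a-\tilde a\|_{L^1(0,T)} .
\end{equation}

\begin{lem}\label{lem:compact}
Let $\rho_n$ solve \eqref{transport} with $\ep=\ep_n$ and uniformly admissible pairs $(u_n,F_n)$. Assume that $Z_{\ep_n}(\rho_n(0))$ converges in measure to an a.e.\ finite function. Then $(\rho_n(t))_n$ is relatively compact in $L^1(\TT)$ for every $t\in[0,T]$.
\end{lem}

\begin{proof}
Let $X^n$ be the flow of $u_n$, and let $z_n$ be the solution of \eqref{ode} associated with $\rho_n$. Given $\eta>0$, choose a Lipschitz function $\zeta^0\ge0$ such that
\[
\int_{\TT}\min\big(1,|z_n(0,y)-\zeta^0(y)|\big)\di y\le\eta\quad\text{for large }n .
\]
Let $\zeta_n$ solve the same equation as $z_n$ with datum $\zeta^0$, and set $\sigma_n=Z_{\ep_n}^{-1}\circ\zeta_n(t,\cdot)\circ(X^n_t)^{-1}$.

Apply \eqref{stab} to $z_n(\cdot,y)$ and $\zeta_n(\cdot,y)$, for which $a=\tilde a$. After the change of variables $x=X^n_t(y)$, we get $\|\rho_n(t)-\sigma_n\|_1\le C\eta$ for large $n$, with $C$ independent of $n$ and $\eta$.

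Apply \eqref{stab} next to $\zeta_n(\cdot,y)$ and $\zeta_n(\cdot,y')$:
\[
|\zeta_n(t,y)-\zeta_n(t,y')|\le C_\eta|y-y'|+C_\eta\int_0^T\|F_n\|_{W^{1,q}}\,|X^n_s(y)-X^n_s(y')|^{1-3/q}\di s .
\]
By (T2), the functions $\sigma_n$ are therefore H\"older continuous uniformly in $n$. They take values in $[0,1]$, so they form a relatively compact set in $L^1$. As $\eta$ is arbitrary, $(\rho_n(t))_n$ is totally bounded.
\end{proof}

\begin{lem}\label{lem:weak}
Let $(\rho,u)$ be a weak solution of \eqref{soft}, with flux $F$. Then $(u,F)$ is admissible, \eqref{transport} and \eqref{energy} hold, and
\begin{equation}\label{Lambda}
\partial_t\Lambda_\ep(\rho)+\Div(\Lambda_\ep(\rho)u)=-\lambda_\ep(\rho)\Div u .
\end{equation}
\end{lem}

\begin{proof}
Mass is conserved, so Lemma~\ref{lem:flux}(i) gives $F\in L^2(0,T;W^{1,q})$ and $\curl u\in L^2(0,T;L^\infty)$. Define $c(t)<1$ by $Z_\ep(c(t))=Z_\ep(R_\ep)\exp\int_0^t\|F\|_\infty$. Then $\dot c/c=\|F\|_\infty/(1+\lambda_\ep(c))$, so by \eqref{divu} we have $\Div u\ge-\dot c/c$ wherever $\rho>c$. Applying (T1) to $\theta=\rho-c$ gives
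\begin{equation}\label{comparison}
\frac{\mathrm d}{\mathrm dt}\int_{\TT}(\rho-c)_+=-\int_{\{\rho>c\}}(\dot c+c\Div u)\le0 .
\end{equation}
Hence $\rho\le c(T)<1$, and admissibility follows from \eqref{divu}. We may now take $b=\Lambda_\ep$ in (T1), which gives \eqref{Lambda}. Taking $b=H_\ep$ and testing \eqref{mom} with $u$ gives \eqref{energy}.
\end{proof}

\section{Existence of weak solutions at $\ep$ fixed}\label{sec:exist}

In view of Lemma~\ref{lem:weak}, Theorem~\ref{thm:exist} only requires the construction of one weak solution. We drop the index $\ep$ in this section, and constants may depend on $\ep$.

\subsection{Approximate system}

Let $\tau=T/n$. Set $\rho_n(t)=\rho^0$ for $t\le0$, and $\hat\rho_n(t)=\rho_n(t-\tau)$. We solve
\begin{subnumcases}{\label{delay}}
\nabla p(\hat\rho_n)-\nabla\big(\lambda(\hat\rho_n)\Div u_n\big)-\Div\D(u_n)+ru_n=f,\label{delay1}\\
F_n=(1+\lambda(\hat\rho_n))\Div u_n-p(\hat\rho_n),\label{delay2}\\
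\partial_t\rho_n+u_n\cdot\nabla\rho_n=-\rho_n\,d(\rho_n,F_n),\label{delay3}
\end{subnumcases}
by steps of length $\tau$, while proving that
\begin{equation}\label{barrier}
Z(\rho_n(t))\le\bar z(t):=Z(R)\exp\Big(C_0\int_0^t\|f\|_q\Big).
\end{equation}
Put $\bar R=Z^{-1}(\bar z(T))<1$.

Suppose $\rho_n$ is known and satisfies \eqref{barrier} up to time $k\tau$. Then $\hat\rho_n$ is known up to time $(k+1)\tau$, and $Z(\hat\rho_n(t))\le\bar z(t)$ because $\bar z$ is nondecreasing. On that interval, the Lax--Milgram theorem and Korn's inequality give a unique solution of \eqref{delay1}, with $\|u_n\|_{H^1}\le C(p(\bar R)+\|f\|_2)$. Lemma~\ref{lem:flux}(i) with $M=\bar R$, together with \eqref{delay2}, yields
\begin{equation}\label{unifn}
\|u_n\|_{H^1}+\|\Div u_n\|_\infty+\|\curl u_n\|_\infty+\|F_n\|_{W^{1,q}}\le C(1+\|f\|_q),
\end{equation}
with $C$ independent of $n$ and $k$. So $(u_n,F_n)$ is admissible, and \eqref{ode} provides the solution of \eqref{delay3} up to time $(k+1)\tau$.

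By Lemma~\ref{lem:flux}(ii), $F_n\ge-\pi(\bar z)-C_0\|f\|_q$. Therefore a solution $z$ of \eqref{ode} satisfies $\dot z\le C_0\|f\|_q\,z$ whenever $z>\bar z$. The ratio $z/\bar z$ is initially at most $1$ and cannot increase while it exceeds $1$. This proves \eqref{barrier} up to time $(k+1)\tau$ and completes the induction.

\subsection{Limit $\tau\to0$}

Since $\Div u_n=d(\hat\rho_n,F_n)$, Equation \eqref{delay3} reads
\[
\partial_t\rho_n+\Div(\rho_nu_n)=e_n:=\rho_n\big(d(\hat\rho_n,F_n)-d(\rho_n,F_n)\big).
\]
The laws are Lipschitz on $[0,\bar R]$, so $|e_n|\le C(1+\|f\|_q)\,|\hat\rho_n-\rho_n|$. By \eqref{unifn} and (T3), a subsequence satisfies $u_n\wto u$ in $L^2(0,T;H^1)$ and $\rho_n\to\rho$ in $C([0,T];H^{-1})$.

Lemma~\ref{lem:compact} shows that $\rho_n(t)\to\rho(t)$ in $L^1$ for every $t$. By dominated convergence, $\rho_n\to\rho$ in $L^2(Q)$. By continuity of translations, $\hat\rho_n\to\rho$ in $L^2(Q)$ as well. Hence $e_n\to0$ in $L^1(Q)$, while $p(\hat\rho_n)\to p(\rho)$ and $\lambda(\hat\rho_n)\to\lambda(\rho)$ in $L^2(Q)$. Thus $(\rho,u)$ solves \eqref{soft}, with $0\le\rho\le\bar R$ and $\rho(0)=\rho^0$. Finally $\rho\in C([0,T];L^1)$ by (T1), and Theorem~\ref{thm:exist} is proved.\qed

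\section{Congestion limit $\ep\to0$}\label{sec:limit}

We now write $p_\ep,\lambda_\ep,\Lambda_\ep,w_\ep$ for the values of these functions at $\rho_\ep$. Let $F_\ep$ be the flux, and set
\[
\Pi_\ep=\lambda_\ep\Div u_\ep,\qquad P_\ep=p_\ep-\Pi_\ep=\Div u_\ep-F_\ep .
\]
The laws are compared through two elementary inequalities:
\begin{equation}\label{powers}
\ep w^a\le\ep^{1-a/b}(1+\ep w^b)\quad(0<a<b),\qquad\qquad \ep w^{\beta-1}\le\ep+2(\beta-1)\Lambda_\ep(\rho).
\end{equation}
The first follows from $\ep w^a=\ep^{1-a/b}(\ep w^b)^{a/b}$. The second holds because either $w\le1$ or $\rho\ge\frac12$.

\subsection{Uniform estimates in $\ep$}

\begin{lem}\label{lem:unif}
The following families are bounded: $u_\ep$ in $L^2(0,T;H^1)$, $F_\ep$ in $L^2(0,T;W^{1,q})$, $\sqrt{\lambda_\ep}\Div u_\ep$ and $P_\ep$ in $L^2(Q)$, and $p_\ep$ and $\Lambda_\ep$ in $L^1(Q)$. If $\gamma\le\beta$, then the pairs $(u_\ep,F_\ep)$ are uniformly admissible and $\Lambda_\ep$ is bounded in $L^\infty(0,T;L^2)$.
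\end{lem}

\begin{proof}
By \eqref{H1} and \eqref{powers}, both $H_\ep(\rho^0_\ep)$ and $\Lambda_\ep(\rho^0_\ep)$ are bounded in $L^1$. The energy equality \eqref{energy} then bounds $u_\ep$ and $\sqrt{\lambda_\ep}\Div u_\ep$. Lemma~\ref{lem:flux}(i) with $M=M^0$ bounds $F_\ep$ and $\curl u_\ep$, hence also $P_\ep$. Integrating \eqref{Lambda} gives
\[
\int_{\TT}\Lambda_\ep(t)+\int_0^t\!\!\int_{\TT}p_\ep=\int_{\TT}\Lambda_\ep(0)+\int_0^t\!\!\int_{\TT}P_\ep\le C .
\]

If $\gamma\le\beta$, then $p_\ep\le\ep+\lambda_\ep$, and \eqref{divu} gives $|\Div u_\ep|\le\|F_\ep\|_\infty+1+\ep$. This proves uniform admissibility. Since $\Div u_\ep\ge-\|F_\ep\|_\infty/(1+\lambda_\ep)$, we also have
\[
\partial_t\Lambda_\ep+u_\ep\cdot\nabla\Lambda_\ep=-(\Lambda_\ep+\lambda_\ep)\Div u_\ep\le\|F_\ep\|_\infty(1+\Lambda_\ep).
\]
Along the flow $X^\ep$ of $u_\ep$, Gronwall's lemma yields
\begin{equation}\label{pointwise}
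\Lambda_\ep(t,X^\ep_t(y))\le C\big(1+\Lambda_\ep(0,y)\big).
\end{equation}
The $L^2$ bound follows from (T2) and \eqref{H1}.
\end{proof}

On $\{\rho_\ep\le1-\eta\}$, the functions $p_\ep$, $\lambda_\ep$ and $\Lambda_\ep$ are at most $C_\eta\ep$. Elsewhere, $1-\rho_\ep<\eta$. Letting $\ep\to0$ and then $\eta\to0$, we obtain
\begin{equation}\label{small}
(1-\rho_\ep)\big(p_\ep+\Lambda_\ep+|P_\ep|\big)\to0\quad\text{in }L^1(Q),
\end{equation}
which contains \eqref{weakexcl}.

By Lemma~\ref{lem:unif} and (T3), we extract a subsequence such that $\rho_\ep\to\rho$ in $C([0,T];H^{-1})$ and $(u_\ep,F_\ep)\wto(u,F)$ in $L^2(0,T;H^1)$. Then $P_\ep\wto P=\Div u-F$ in $L^2(Q)$. The pair $(\rho,u)$ solves the continuity equation, with $0\le\rho\le1$ and $\rho(0)=\rho^0$, and
\begin{equation}\label{limmom}
\nabla P-\Div\D(u)+ru=f .
\end{equation}
It remains to split $P$ as $p-\Pi$ and to prove the algebraic relations.

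\subsection{Pressure regime $\gamma>\beta-1$}

\paragraph{Limit of the singular terms.}
Since $p_\ep=\ep w_\ep^\gamma$ is bounded in $L^1(Q)$, \eqref{powers} gives $\Lambda_\ep\to0$ in $L^1(Q)$. We claim that $\Pi_\ep\to0$ in $\mathcal D'(Q)$.

If $\gamma>\beta$, then $\lambda_\ep\to0$ in $L^1(Q)$ for the same reason, and $\Pi_\ep=\sqrt{\lambda_\ep}\cdot\sqrt{\lambda_\ep}\Div u_\ep\to0$ in $L^1(Q)$. If $\gamma\le\beta$, interpolation with the bound in $L^\infty(0,T;L^2)$ gives $\Lambda_\ep\to0$ in $L^2(0,T;L^{6/5})$. Then $\Lambda_\ep u_\ep\to0$ in $L^1(Q)$, and the claim follows from \eqref{Lambda}.

Consequently $p_\ep=P_\ep+\Pi_\ep\to P$ in $\mathcal D'(Q)$, and therefore as Radon measures on $Q$. So \eqref{hard} holds with $\Lambda=\Pi=0$ and $0\le p=P\in L^2(Q)$.

\paragraph{Exclusion constraint.}
Assume $\rho^0_\ep\to\rho^0$ in $L^1$. By (T1),
\begin{align*}
\int_{\TT}(\rho_\ep\log\rho_\ep)(T)&=\int_{\TT}\rho^0_\ep\log\rho^0_\ep-\int_Q\rho_\ep(F_\ep+P_\ep),\\
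\int_{\TT}(\rho\log\rho)(T)&=\int_{\TT}\rho^0\log\rho^0-\int_Q\rho\,(F+p).
\end{align*}
By (T3) and \eqref{small}, the first right-hand side tends to $\int_{\TT}\rho^0\log\rho^0-\int_Q(\rho F+p)$. By convexity, this limit is at least $\int_{\TT}(\rho\log\rho)(T)$. Comparing with the second line gives $\int_Q(1-\rho)p\le0$. The integrand is nonnegative, so $(1-\rho)p=0$ a.e.

\begin{remark}
For $\beta-1<\gamma\le\beta$, the data $\Lambda_\ep(\rho^0_\ep)$ may have a nonzero weak limit $\Lambda^0$. Using test functions that do not vanish at $t=0$ in the argument above shows that $p_\ep$ and $\Pi_\ep$ then both develop the layer $\delta_{t=0}\otimes\Lambda^0$. It cancels in $p-\Pi$ and is not seen in the open set $Q$.
\end{remark}

\subsection{Memory regime $\gamma\le\beta-1$}

\paragraph{Limit of the singular terms.}
Here $\beta>2$, and $\ep w_\ep^{\beta-1}$ is bounded in $L^\infty(0,T;L^2)$. By \eqref{powers},
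\begin{equation}\label{lower}
\ep w_\ep^a\to0\quad\text{in }L^\infty(0,T;L^2)\quad\text{for }0<a<\beta-1,
\end{equation}
and the same holds at $t=0$. If $\gamma<\beta-1$, this gives $p_\ep\to0$. If $\gamma=\beta-1$, it gives
\[
0\le p_\ep-(\beta-1)\Lambda_\ep=(1-\rho_\ep)p_\ep\le\ep w_\ep^{\gamma-1}\to0 .
\]
In both cases $p_\ep$, and hence $\Pi_\ep=p_\ep-P_\ep$, is bounded in $L^2(Q)$. The product $\Lambda_\ep u_\ep$ is bounded in $L^2(0,T;L^{3/2})$. By \eqref{Lambda}, we can thus apply (T3) to $\Lambda_\ep$. Along a subsequence, $\Lambda_\ep\to\Lambda$ in $C([0,T];H^{-1})$, $p_\ep\wto p$ and $\Pi_\ep\wto\Pi=p-P$ in $L^2(Q)$, and \eqref{Lambda} passes to the limit. So \eqref{hard} holds, with $\Lambda(0)=\Lambda^0$ and with $p=0$ or $p=(\beta-1)\Lambda$ as stated.

\paragraph{Exclusion constraint.}
Assume $\rho^0_\ep\to\rho^0$ and $\Lambda_\ep(\rho^0_\ep)\to\Lambda^0$ in $L^1$. As functions of $\rho$, the potentials satisfy $(\Lambda_\ep-\ell_\ep)'=\ep w^{\beta-1}/(\beta-1)$. Since $\mathrm d\rho=(1+w)^{-2}\di w$, integration gives
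\[
0\le\Lambda_\ep(\rho)-\ell_\ep(\rho)\le\frac{\ep w^{\beta-2}}{(\beta-1)(\beta-2)} .
\]
By \eqref{lower} at $t=0$, we deduce that $Z_\ep(\rho^0_\ep)\to\rho^0e^{\Lambda^0}$ in measure. Lemmas~\ref{lem:weak} and~\ref{lem:unif} provide the other hypotheses of Lemma~\ref{lem:compact}. Hence $\rho_\ep(t)\to\rho(t)$ in $L^1$ for every $t$, and $\rho_\ep\to\rho$ in $L^2(Q)$. As $\Lambda_\ep\wto\Lambda$ in $L^2(Q)$, \eqref{small} gives $(1-\rho)\Lambda=0$. This completes the proof of Theorem~\ref{thm:limit}.\qed

\section{Oscillating initial data}\label{sec:osc}

We prove Proposition~\ref{prop:osc}. Cut $\TT$ into layers orthogonal to the $x_1$-axis, of equal thickness tending to $0$ with $\ep$. Let $E_\ep$ be the union of every second layer. Choose $s_\ep\to1$, $s_\ep<1$, so slowly that $\ep(1-s_\ep)^{-\beta-\gamma}\to0$. In both examples $f=\nabla g$, with $g$ smooth and independent of time. We suppose that some limit satisfies \eqref{excl} and derive a contradiction.

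\paragraph{(a) Dense layers separated by vacuum.}
Take $g$ nonconstant and $\rho^0_\ep=s_\ep\mathbf 1_{E_\ep}$, so that $\rho^0=\frac12$. Let $k\in L^2(0,T)$ be a weak limit of $\|F_\ep\|_\infty$. Then $\Div u\ge-k$, and the computation \eqref{comparison} gives $\rho\le\frac12\exp\int_0^tk$. So $\rho<1$ on some time interval $(0,t_0)$. There, \eqref{excl} gives $p=\Lambda=\Pi=0$, that is, $\Div u=F$.

By \eqref{ode}, $v_\ep=\mathbf 1_{\{\rho_\ep=0\}}$ is constant along trajectories. Since $\Div u_\ep=F_\ep$ in the vacuum,
\[
\partial_tv_\ep+\Div(v_\ep u_\ep)=v_\ep F_\ep .
\]
By (T3), a weak limit $v$ solves $\partial_tv+u\cdot\nabla v=0$ on $(0,t_0)$, with $v(0)=\frac12$. By (T2), $v=\frac12$. Now $\rho\le1-v=\frac12$ and $\int_{\TT}\rho=\frac12$, so $\rho=\frac12$ and $F=\Div u=0$. Then \eqref{elliptic} gives $\Delta g=0$, a contradiction.

\paragraph{(b) Dense layers with different memories.}
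Let $\Omega=\{0<x_1<\frac12\}$, and take $g\in C^\infty_c(\Omega)$ with $\int g<0$. Let $\rho^0_\ep$ be equal to $0$ outside $\Omega$, to $s_\ep$ on $\Omega\cap E_\ep$, and to $\Lambda_\ep^{-1}(1)$ on $\Omega\setminus E_\ep$. Then $\rho^0_\ep\to\mathbf 1_\Omega$ in $L^1$ and $\Lambda^0=\frac12\mathbf 1_\Omega$.

By \eqref{pointwise}, $\Lambda$ and $p$ are bounded. The limit pair $(u,F)$ is admissible. Let $X$ be its flow and $\Omega_t=X_t(\Omega)$. Then $\rho=0$ outside $\Omega_t$, and
\[
\partial_t\Lambda+u\cdot\nabla\Lambda=P-p-\Lambda\Div u\in L^2(0,T;L^\infty).
\]
So on some time interval $(0,t_0)$ we have $\Lambda>0$ on $\Omega_t$ and $\operatorname{spt}g\subset\Omega_t$. By \eqref{excl}, $\rho=1$ on $\Omega_t$ and $\Lambda=p=0$ outside. Differentiating along trajectories, we find $\Div u=0$ on $\Omega_t$ and $P=0$ outside. Hence $(P-g)\Div u=0$, and testing \eqref{limmom} with $u$ gives $u=0$. It follows that $P=g$, $F=-g$ and $\rho=\mathbf 1_\Omega$ for $t<t_0$.

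Let $m_\ep(t)$ be the image under $X^\ep_t$ of the initial mass $s_\ep\mathbf 1_{\Omega\cap E_\ep}\di y$. It solves the continuity equation with velocity $u_\ep$, and $0\le m_\ep\le\rho_\ep$ by~\cite{DL}. By (T3), it converges to $\frac12\mathbf 1_\Omega$ for $t<t_0$. Equation \eqref{ode} gives $\frac{\mathrm d}{\mathrm dt}\log z\le-F_\ep(t,X^\ep_t(y))$, and $\log Z_\ep(s_\ep)\le\Lambda_\ep(s_\ep)\to0$. Therefore, for $0<t<t_0$,
\[
\int_{\TT}(\rho_\ep\log\rho_\ep)(t)\le\int_{\TT}\big(m_\ep\log Z_\ep(\rho_\ep)\big)(t)\le o(1)-\int_0^t\!\!\int_{\TT}m_\ep F_\ep\longrightarrow\frac t2\int_{\TT}g<0 .
\]
By convexity, the lower limit of the left-hand side is at least $\int_{\TT}(\rho\log\rho)(t)=0$. This is a contradiction.\qed

\end{document}
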